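\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}
\newcommand{\bK}{\mathbb K}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\hyp}{\mathrm{hyp}}\newcommand{\odd}{\mathrm{odd}}\newcommand{\even}{\mathrm{even}}
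\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Multiscale differentials and wonderful models\\ in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devkota, Robotis and Zahariuc identified the space of genus $0$ multiscale differentials of type $(0,\ldots,0,-2)$ with the wonderful variety of the braid arrangement. We extend this to every genus and signature. Whenever a stratum, or a linear submanifold of one, has a finite \'etale cover by a hyperplane arrangement complement, its multiscale compactification comes from a subdivision of the Bergman fan, which we determine from the periods. Linear periods give the wonderful variety. We then show that the components of holomorphic strata commensurable with an arrangement complement are classified by the simply laced root systems. For each of them we compute the fan and the rational Chow ring.
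\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complement of a hyperplane arrangement has a distinguished collection of compactifications, the wonderful models of De Concini and Procesi \cite{DCP}, whose boundary and intersection theory are governed by a matroid. The largest of them is the \emph{wonderful variety}. Each is the closure $Y_\Sigma$ of the complement in the toric variety of a subdivision $\Sigma$ of the coarse Bergman fan $\Sigma_0$ of the matroid \cite{FS,Tev}. We call $Y_\Sigma$ a \emph{generalized wonderful model} when $\Sigma$ is an arbitrary rational subdivision of $\Sigma_0$.

The projectivized stratum $\cH(\mu)=\bP\Omega\cM_{g,n}(\mu)$ of differentials with zeros and poles of orders $\mu=(m_1,\ldots,m_n)$ has a compactification of quite different origin, the space $\overline{\cH}(\mu)=\bP\Xi\overline{\cM}_{g,n}(\mu)$ of \emph{multiscale differentials} \cite{BCGGM}. A point of this space records:
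\begin{enumerate}
\item a stable pointed curve, whose components are sorted into levels;
\item a nonzero differential on each component, taken up to one scalar per level, with matching conditions at the nodes and a global residue condition; and
\item a prong-matching, for which there are finitely many choices.
\end{enumerate}
The dual graph, together with the levels and the orders at the nodes, is the \emph{enhanced level graph}. The coarse space of $\overline{\cH}(\mu)$ is projective \cite{CCM,CGHMS}.

Devkota, Robotis and Zahariuc \cite[Thm.~1.1]{DRZ} found a case in which the two constructions agree: $\overline{\cH}(0^n,-2)$ is the wonderful variety of the braid arrangement. They asked whether other signatures are also governed by matroids, and which wonderful models arise. Their proof compares two sequences of blowups of $\overline M_{0,n+1}$, and their questions concern genus $0$. We treat these questions in all genera.

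\subsection{Multiscale spaces as wonderful models}
A \emph{linear submanifold} is the normalization of a closed algebraic substack of a stratum that is locally a finite union of linear subspaces in period coordinates \cite{CMS}. Components of strata are examples. By a \emph{linear family} we mean a connected variety $U$ with a finite \'etale map to a projectivized linear submanifold of some $\cH(\mu)$. Its \emph{multiscale compactification} $\cB(U)$ is the normalization in $U$ of the closure of its image in the coarse space of $\overline{\cH}(\mu)$.

If $\dim U=N-1$, the periods form a local system of rank $N$ on $U$. Along a degeneration they have $N$ orders of vanishing, counted with multiplicity and defined up to a common shift. We call these the \emph{exponents}; the precise definition is in Section~\ref{S:linear}.

\begin{thm}[Theorem~\ref{T:general} and Corollary~\ref{C:arr}]\label{T:A}
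Let $U$ be a linear family of any genus and signature which is isomorphic, as a variety, to the complement of a hyperplane arrangement in $\bP(V)$. On each cone of $\Sigma_0$ the exponents are rational linear functions $\lambda_1,\ldots,\lambda_N$, and
\[\cB(U)\cong Y_\Sigma,\]
where $\Sigma$ is obtained by cutting each cone along the hyperplanes $\lambda_i=\lambda_j$. If the periods are the linear forms on $V$, then $\cB(U)$ is the wonderful variety of the arrangement.
\end{thm}

For $\mu=(0^n,-2)$ the periods are the differences $z_i-z_j$, so the last sentence contains the theorem of \cite{DRZ}. The first assertion assumes no compatibility between the arrangement and the differentials.

For strata of genus $0$, the description of $\overline{\cH}(\mu)$ as a toroidal modification of $\overline M_{0,n}$ is due to Chen, Grushevsky, Holmes, M\"oller and Schmitt \cite{CGHMS}; see \cite{Dev,PRSS} for the intersection theory in that case. In higher genus $\overline{\cM}_{g,n}$ is usually not birational to the stratum. We compare $\cB(U)$ instead with the log canonical model of $U$, and recover the levels from the differential equation satisfied by the periods.

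\subsection{The holomorphic strata that occur}
Two spaces are \emph{commensurable} if some variety is a finite \'etale cover of both. Our second result finds all holomorphic strata to which Theorem~\ref{T:A} applies. Marked points of order $0$ are allowed, and components are named as in \cite{KZ}. In genus $1$ the superscript $\hyp$ should be ignored.

\begin{thm}[Theorems~\ref{T:ADE} and \ref{T:class}]\label{T:B}
Let $\cH$ be a connected component of a projectivized stratum of holomorphic differentials, and let $\overline H$ be the coarse space of its multiscale compactification. The following are equivalent.
\begin{enumerate}
\item $\cH$ is commensurable with a hyperplane arrangement complement.
\item There is a finite \'etale map $U\to\cH$ from an arrangement complement which identifies $\overline H$ with the quotient of a generalized wonderful model of $U$ by a finite group.
\item $\cH$ appears in the following table.
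\end{enumerate}
\renewcommand{\arraystretch}{1.3}
\[
\begin{array}{c|ll||c|l}
\Phi&\cH&&\Phi&\cH\\ \hline
A_{2g}&\cH(2g-2)^{\hyp}&g\ge1&E_6&\cH(4)^{\odd}\\
A_{2g+1}&\cH(g-1,g-1)^{\hyp}&g\ge1&E_7&\cH(3,1)\\
D_{2g+1}&\cH(2g-2,0)^{\hyp}&g\ge2&E_8&\cH(6)^{\even}\\
D_{2g+2}&\cH(g-1,g-1,0)^{\hyp}&g\ge1&&
\end{array}
\]
For each entry, $\overline H\cong Y_{\Sigma(\Phi)}/W$, where $W$ is the Weyl group and $\Sigma(\Phi)$ is an explicit fan, determined by the parabolic subsystems of $\Phi$ and their Coxeter numbers.
\end{thm}

It follows that the rational Chow and cohomology rings of $\overline H$ are both the ring of $W$-invariants of an explicit algebra with linear and monomial relations (Corollary~\ref{C:ring}). Devkota and Lee \cite{DL} recently proved that, for $\mu=(4),(2,2),(3,1)$, these rings are generated by classes of boundary strata. We obtain the full ring structure for $\cH(4)$, $\cH(3,1)$, and the genus $4$ component $\cH(6)^{\even}$.

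The descriptions of the open strata in the table by root systems are known. They go back to the deformation theory of simple singularities, and we take the exceptional cases from Looijenga--Mondello \cite{LM}, Giannini \cite{Gia} and Chen--Yu \cite{CY}. Casalaina-Martin and Laza \cite{CML} used wonderful blowups of root arrangements to resolve the map from such deformation spaces to the moduli of stable curves. What we add is the identification of the multiscale compactification and the completeness of the table.

Our isomorphisms concern coarse spaces, and we do not describe the stack structure along the boundary. Theorem~\ref{T:A} holds for meromorphic signatures, but we do not determine which meromorphic strata of positive genus satisfy its hypothesis.

\section{Wonderful models}\label{S:wonderful}

We work over $\bC$. This section collects the facts about toroidal embeddings and arrangements that are used later.

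\subsection{Toroidal compactifications}
A \emph{toroidal compactification} of a smooth variety $U$ is a complete normal variety $Y\supset U$ such that $(Y,D_Y)$, with $D_Y=Y\setminus U$, is analytically locally a toric variety with its toric boundary \cite{KKMS}. It is \emph{strict} if the components of $D_Y$ are normal. The pair is log canonical, and its log canonical centers are the closures of the boundary strata. The sheaf $\Omega_Y(\log)$ of logarithmic $1$-forms is locally free with determinant $K_Y+D_Y$. Strata are always taken to be connected and locally closed.

Each $y\in Y$ has a cone $\sigma_y$. A vector $v\in\sigma_y$ assigns an order $v(f)$ to every meromorphic germ $f$ at $y$ that is invertible on $U$. We use two standard facts.
\begin{enumerate}
\item[(T1)] Let $U'\to U$ be finite \'etale. The normalization $Y'$ of $Y$ in $U'$ is toroidal, and is strict if $Y$ is. Locally, $Y'\to Y$ is given by passing to a sublattice of finite index. Hence it identifies cones, $\Omega_{Y'}(\log)$ is the pullback of $\Omega_Y(\log)$, and each stratum of $Y'$ is finite \'etale over a stratum of $Y$.
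\item[(T2)] If $Y$ is strict, a rational subdivision $\Sigma$ of its cone complex defines a toroidal modification $Y_\Sigma\to Y$. Each stratum of $Y_\Sigma$ is a torus bundle over a stratum of $Y$. A morphism $X\to Y$ of toroidal compactifications that preserves interiors lifts to $Y_\Sigma$ if every $\sigma_x$ maps into a cone of $\Sigma$.
\end{enumerate}

\begin{lem}\label{L:nef}
Let $X$ and $Y$ be toroidal compactifications of $U$, with $K_X+D_X$ nef and $K_Y+D_Y$ ample. Then the identity of $U$ extends to a morphism $\pi:X\to Y$, and $\pi^*\Omega_Y(\log)=\Omega_X(\log)$. If $K_X+D_X$ is also ample, then $\pi$ is an isomorphism.
\end{lem}

\begin{proof}
Choose a common log resolution $p:Z\to X$, $q:Z\to Y$ that is an isomorphism over $U$. Write
\[K_Z+D_Z=p^*(K_X+D_X)+E=q^*(K_Y+D_Y)+F,\]
where $E$ and $F$ are effective and are exceptional for $p$ and $q$, respectively. The divisor $E-F$ is $p$-nef and $p_*(F-E)\ge0$, so $F\ge E$ by the negativity lemma. By symmetry $E=F$. As $K_Y+D_Y$ is ample, $q$ contracts every curve contracted by $p$, and therefore factors through a morphism $\pi$. The equality $E=F$ says that the determinant of $\pi^*\Omega_Y(\log)\to\Omega_X(\log)$ has no zeros. For the last claim, exchange $X$ and $Y$.
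\end{proof}

\subsection{Arrangements}
Let $\cA$ be a finite set of hyperplanes in $V$, with equations $\ell_a$ $(a\in\cA)$, matroid $M$, and projective complement $U_M\subset\bP(V)$. Assume that $\cA$ is essential and $M$ is connected. This is automatic if every map $\bC^*\to U_M$ is constant. In particular, it holds if a finite \'etale cover of $U_M$ maps quasi-finitely to some $\cM_{g,n}$, because Teichm\"uller space is a bounded domain.

The forms $\ell_a$ embed $U_M$ in $(\bC^*)^{\cA}/\bC^*$. For a flat $F$, let $e_F\in\bR^{\cA}/\bR(1,\ldots,1)$ be its indicator vector. Chains of proper nonempty flats span the cones of the \emph{fine Bergman fan}. A vector lies in its support exactly when all its superlevel sets are flats. If these are $\emptyset=F_0\subsetneq\cdots\subsetneq F_k=\cA$ for the vector $v$, put $M_v=\bigoplus_i(M|F_i)/F_{i-1}$. The \emph{coarse Bergman fan} $\Sigma_0$ groups together the vectors with the same $M_v$.

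Let $Y_0$ be the closure of $U_M$ in the toric variety of $\Sigma_0$. The following facts are proved in \cite{FS,HKT,Tev}.
\begin{enumerate}
\item[(W1)] $Y_0$ is a strict toroidal compactification with cone complex $\Sigma_0$. The forms $d\log(\ell_a/\ell_b)$ generate $\Omega_{Y_0}(\log)$, and $K_{Y_0}+D_{Y_0}$ is ample.
\item[(W2)] The stratum whose cone has $v$ in its relative interior is the product of the $U_{M'}$ over the connected components $M'$ of $M_v$. It is again an arrangement complement, and is affine. The rays of $\Sigma_0$ are spanned by the $e_F$ for which $M|F$ and $M/F$ are connected.
\item[(W3)] For a subdivision $\Sigma$ of $\Sigma_0$, the closure of $U_M$ in the toric variety of $\Sigma$ is the modification $Y_\Sigma$ of (T2). The fine Bergman fan gives the wonderful variety.
\end{enumerate}

Suppose that $\Sigma$ is simplicial, and choose a nonzero rational vector $u_\rho$ on each ray $\rho$. Put $A^*(\Sigma)=\bQ[x_\rho]/(I+J)$, where
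\begin{enumerate}
\item $I$ is generated by the forms $\sum_\rho(u_{\rho,a}-u_{\rho,b})x_\rho$ for $a,b\in\cA$; and
\item $J$ is generated by the products $x_{\rho_1}\cdots x_{\rho_k}$ over sets of rays that do not span a cone.
\end{enumerate}
This is the rational Chow ring of the toric variety of $\Sigma$.

\begin{lem}\label{L:chow}
If $\Sigma$ is simplicial, then $A^*(\Sigma)\cong\CH^*(Y_\Sigma)_\bQ\cong H^{2*}(Y_\Sigma,\bQ)$, and the odd rational cohomology of $Y_\Sigma$ vanishes.
\end{lem}

\begin{proof}
For unimodular $\Sigma$ this is known; see \cite{Sch}. In general, choose a unimodular subdivision $\Sigma'$. All the varieties involved have quotient singularities. By the projection formula $A^*(\Sigma)\to A^*(\Sigma')$ is injective, so $A^*(\Sigma)$ injects into the Chow and cohomology rings of $Y_\Sigma$. Pushforward from $Y_{\Sigma'}$ is surjective on rational Chow groups and homology. Hence these groups are spanned by classes of closed strata of $Y_\Sigma$, which are multiples of monomials in the $x_\rho$.
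\end{proof}

\section{Linear families as wonderful models}\label{S:linear}

Let $U$ be a linear family of dimension $N-1$, let $Y$ be a toroidal compactification of $U$, and put
\[J_Y=\cO_Y\oplus\Omega_Y(\log).\]
Near $y\in Y$, represent the family of projectivized differentials by a family $\omega$ that is nowhere zero on $U$ and meromorphic along $D_Y$. This is possible because the local class group of a toric singularity is generated by boundary divisors. The periods of $\omega$ span a local system $\bE$ of functions on $U$. Linearity says that $p\mapsto(p,dp)$ induces an isomorphism $\bE\otimes\cO_U\cong J_Y|_U$. We thus get a flat connection $\nabla$ on $J_Y|_U$.

Suppose that $\nabla$ is \emph{logarithmic}, that is, $\nabla J_Y\subset\Omega_Y(\log)\otimes J_Y$. A vector $v\in\sigma_y$ defines a linear form on the fiber $\Omega_Y(\log)|_y$ by $d\log f\mapsto v(f)$. Contracting $\nabla$ with it gives an endomorphism $\Res_v$ of $J_Y|_y$. These endomorphisms depend linearly on $v$, and commute because $\nabla$ is flat. The eigenvalues of $-\Res_v$ are therefore linear functions
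\[\lambda_1,\ldots,\lambda_N:\sigma_y\to\bC.\]
These are the \emph{exponents}.

Replacing $\omega$ by $f\omega$ conjugates $\nabla$ by $(c,\xi)\mapsto f\cdot(c,\xi+c\,d\log f)$. This preserves the property of being logarithmic and adds $v(f)$ to every exponent. The differences $\lambda_i-\lambda_j$ are thus independent of $\omega$. The characteristic polynomial of a residue is locally constant along the corresponding closed stratum. So the differences depend only on the stratum of $y$, and are compatible with passing to faces.

The main result of this section does not require an arrangement.

\begin{thm}\label{T:general}
Let $U$ be a linear family with a strict toroidal compactification $Y$ such that $K_Y+D_Y$ is ample. Then $\nabla$ is logarithmic on $Y$, its exponents are rational, and the identity of $U$ extends to an isomorphism $\cB(U)\cong Y_\Sigma$. Here $\Sigma$ is obtained by cutting each cone of $Y$ along the hyperplanes $\lambda_i=\lambda_j$.
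\end{thm}

We first pass to a cover on which the boundary is easy to describe.

\subsection{Levels and exponents}
There is a projective variety $\overline M'$, finite and surjective over $\overline{\cM}_{g,n}$ and \'etale over $\cM_{g,n}$; see \cite{BP}. Fix a connected Galois \'etale cover $U'\to U$ such that $U'\to\cM_{g,n}$ lifts to $\overline M'$, and put $X=\cB(U')$. This is a projective variety.

We use the version of the multiscale stack that is representable over $\overline{\cM}_{g,n}$ \cite{BCGGM,CGHMS}. Its charts are quotients of the smooth normal crossings charts by finite groups that multiply the level parameters by roots of unity. These quotients are simplicial toric and have the same logarithmic forms. The base change of this stack to $\overline M'$ is finite over the coarse multiscale space. Since $X$ is normal, it maps to this base change, and so carries a family of multiscale differentials.

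Let $x\in X$ have levels $0,\ldots,L$, numbered downward from the top, and let $\omega$ generate the tautological line bundle near $x$. There are \emph{scales} $1=s_0,s_1,\ldots,s_L$ such that $\omega/s_i$ converges to the differential on level $i$. Each ratio $s_i/s_{i-1}$ is holomorphic, vanishes at $x$, and is invertible on $U'$.

\begin{prop}\label{P:local}
The variety $X$ is a toroidal compactification of $U'$, the enhanced level graph is constant on each stratum, and $\nabla$ is logarithmic on $X$. The exponents at $x$ are the functions $v\mapsto v(s_i)$ for $0\le i\le L$, each with positive multiplicity.
\end{prop}

\begin{proof}
We use two results about the multiscale boundary.

First, the normalized closure of a linear submanifold is toroidal, and its logarithmic cotangent sheaf is generated by the restrictions of logarithmic forms on $\overline{\cH}(\mu)$. This is \cite[Thm.~1.6]{BDG}, in the form given in \cite[\S3]{CMS}. By (T1), the same statements hold for $X$. A local equation of a boundary branch of $\overline{\cH}(\mu)$ is invertible on $U'$, so it is a monomial times a unit on $X$. Hence the enhanced level graph is constant on strata.

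Second, work in a chart of $\overline{\cH}(\mu)$ at the image of $x$. Let $\bK$ be the local system $H_1(C\setminus\{\text{poles}\},\{\text{zeros}\};\bC)$, where marked points of order $0$ count as zeros. Let $\bK_i\subset\bK$ consist of the cycles supported on level $i$ and below. The local monodromy is by Dehn multitwists, so it is unipotent and preserves each $\bK_i$. Write $\cK_i$ for the Deligne extension of $\bK_i$. The local computation behind the Euler sequence \cite[\S6]{CMZ} states that
\begin{equation}\label{E:euler}
\gamma\longmapsto\Big(\int_\gamma\omega,\ d\!\int_\gamma\omega\Big)
\quad\text{induces}\quad
\sum_i s_i^{-1}\cK_i\ \cong\ \cO\oplus\Omega_{\overline{\cH}(\mu)}(\log);
\end{equation}
see also \cite{Ben} and \cite[\S5]{CMS}. Explicitly, the section attached to $\gamma\in\bK_i$, divided by $s_i$, has boundary value
\[\Big(\psi,\ d\psi+\psi\,d\log s_i+\sum_e\langle\gamma,\delta_e\rangle\,r_e\,d\log q_e\Big).\]
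Here $\psi$ is the regularized period of $\gamma$ on level $i$. The sum runs over the horizontal nodes of that level, which have vanishing cycles $\delta_e$, residues $r_e$ and smoothing parameters $q_e$.

Now pull back to $X$. The local system $\bE$ is a quotient of $\bK$. Let $\bE_i$ be the image of $\bK_i$, with Deligne extension $\cE_i$. The Deligne extension is exact, and the right side of \eqref{E:euler} surjects onto $J_X$. Therefore
\[J_X=\sum_i s_i^{-1}\cE_i.\]
Choose a frame of $\cE_0$ adapted to the subbundles $\cE_i$, and divide its $i$th block by $s_i$. This gives a frame of $J_X$. Since $s_i$ divides $s_k$ for $k\ge i$, the matrix of $\nabla$ in this frame is logarithmic and block triangular. The $i$th diagonal block of $\Res_v$ is $-v(s_i)$ plus a nilpotent matrix, and it has size $\dim\bE_i/\bE_{i+1}$.

It remains to see that $\bE_i\ne\bE_{i+1}$. The differential on a component of level $i$ has a nonzero period. Otherwise it would be $df$ for a function $f$ sending all special points, including all critical points, to $\{0,\infty\}$; then $f=z^k$ and the component would be unstable. Extend a cycle with nonzero period downward to a cycle $\gamma\in\bK_i$. If level $i$ has a horizontal node, take $\gamma$ to be its vanishing cycle. Along a ray in a disc through $x$, the function $s_i^{-1}\int_\gamma\omega$ has a nonzero limit. For cycles in $\bK_{i+1}$ this limit is zero.
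\end{proof}

\begin{lem}\label{L:curves}
Let $T$ be a smooth connected curve, and let $T\to X$ be a morphism along which the enhanced level graph is constant. Suppose that either $T=\bA^1$, or $T$ is complete and maps to a point of $\overline M_{g,n}$. Then the morphism is constant.
\end{lem}

\begin{proof}
After a finite \'etale cover of $T$, the family of stable curves is trivial. For $T=\bA^1$ no cover is needed, since $\bA^1$ is simply connected and the Teichm\"uller spaces of the components are bounded domains. The differential on each component has a fixed divisor, so it is a multiple of a fixed differential. For two components on the same level, the ratio of these multiples is an invertible regular function on $T$, hence constant. There are finitely many prong-matchings, and $X$ is finite over the multiscale space.
\end{proof}

\subsection{Comparison of the compactifications}

\begin{proof}[Proof of Theorem~\ref{T:general}]
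Let $Y'$ be the normalization of $Y$ in $U'$.

\emph{Step 1: a morphism $X\to Y'$.} Svaldi \cite{Sva} proved that the log canonical divisor of a projective log canonical pair is nef if no open stratum of the pair receives a nonconstant morphism from $\bA^1$; see also \cite{Fuj}. By Proposition~\ref{P:local} and Lemma~\ref{L:curves}, this applies to $(X,D_X)$. By (T1), $K_{Y'}+D_{Y'}$ is ample. Lemma~\ref{L:nef} now gives a morphism $X\to Y'$, and the composite $\pi:X\to Y$ satisfies $\pi^*\Omega_Y(\log)=\Omega_X(\log)$.

\emph{Step 2: the exponents on $Y$.} Take the coefficients of $\nabla$ in local frames of $J_Y$ and $\Omega_Y(\log)$. By Step~1 and Proposition~\ref{P:local}, their pullbacks to $X$ are holomorphic. As $\pi$ is proper and surjective and $Y$ is normal, they are holomorphic on $Y$. So $\nabla$ is logarithmic.

If $y=\pi(x)$, the exponents on $\sigma_y$ pull back along $\sigma_x\to\sigma_y$ to the functions $v(s_i)$, up to a common summand $v(f)$. Every rational interior point of $\sigma_y$ comes from a rational point of some such $\sigma_x$, as one sees by lifting an arc. Hence the exponents are rational, and $\Sigma$ is a rational subdivision.

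\emph{Step 3: a morphism $X\to Y_\Sigma$.} On $\sigma_x$ we have $v(s_0)\le\cdots\le v(s_L)$, with strict inequalities in the relative interior. Thus $\sigma_x$ maps into a cone of $\Sigma$, and $\pi$ lifts to $\widetilde\pi:X\to Y_\Sigma$ by (T2). Moreover, the number of levels at $x$ equals the number of distinct exponents in the relative interior of the cone of $\widetilde\pi(x)$. It is therefore constant on the fibers of $\widetilde\pi$.

\emph{Step 4: $\widetilde\pi$ is finite.} Mochizuki's extension theorem \cite[Thm.~A]{Moc} states that a family of smooth pointed curves over the interior of a log regular scheme extends to a stable family, provided it does so at the generic points of the boundary. The map $U'\to\overline M'$ extends in codimension one on $Y'$, since its target is proper. Hence $X\to\overline M_{g,n}$ factors through $Y'$.

Suppose that $\widetilde\pi$ contracts an irreducible complete curve $T$. Since $Y'\to Y$ is finite, $T$ is contracted in $Y'$, and so the stable curve is constant along $T$. The generic enhanced level graph on $T$ is obtained from any special one by contracting level passages and horizontal edges. No level passage is contracted, by Step~3. No edge is contracted, because the stable curve is constant. So the enhanced level graph is constant along $T$, which contradicts Lemma~\ref{L:curves}.

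It follows that $X$ is the normalization in $U'$ of both $Y_\Sigma$ and $\cB(U)$. Each of them is the quotient of $X$ by the Galois group of $U'\to U$.
\end{proof}

For arrangements there is a convenient way to compute exponents. Let $V^\circ\subset V$ be the affine complement, and regard $U$ as a slice $\{\ell_{a_0}=1\}$ of $V^\circ$. Suppose that the periods are restrictions of functions on $V^\circ$ that are homogeneous of degree $w\ne0$. If $\mathrm{Eu}$ is the Euler vector field, then
\begin{equation}\label{E:cone}
\Omega_V|_U\ \cong\ J_{Y_0}|_U,\qquad \xi\longmapsto\big(\xi(\mathrm{Eu})/w,\ \xi|_U\big)
\end{equation}
sends $dp$ to $(p,dp)$. By (W1), the forms $\theta_a=d\log\ell_a$ give nowhere vanishing sections that generate $J_{Y_0}$. We represent vectors $v$ of the Bergman fan with $v_{a_0}=0$, so that $v(\ell_a)=v_a$.

\begin{cor}\label{C:arr}
Theorem~\ref{T:A} holds. If, in addition, $U$ covers a component of a stratum, then $\Sigma$ is simplicial, and the rational Chow and cohomology rings of $\cB(U)$ are $A^*(\Sigma)$.
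\end{cor}

\begin{proof}
By (W1), Theorem~\ref{T:general} applies to $Y_0$. If the periods are the linear forms, then $\nabla d\ell_a=0$, so $\nabla\theta_a=-\theta_a\otimes\theta_a$. The $\theta_a$ are thus eigenvectors of $-\Res_v$ with eigenvalues $v_a$, and they span. Cutting $\Sigma_0$ along the hyperplanes $v_a=v_b$ gives the fine Bergman fan, so $\cB(U)$ is the wonderful variety by (W3).

If $U$ covers a component of a stratum, the cones of $X$ are simplicial by (T1). Since $X\to Y_\Sigma$ is finite, so are the cones of $\Sigma$. Now apply Lemma~\ref{L:chow}.
\end{proof}

\section{The strata attached to root systems}\label{S:roots}

Let $\Phi\subset V^*$ be an irreducible simply laced root system of rank $r\ge2$, with Weyl group $W$ and Coxeter number $h$, normalized by $(\alpha,\alpha)=2$. Let $U$ be the projective complement of its mirrors. The flats are the parabolic subsystems, that is, the intersections of $\Phi$ with linear subspaces. Write $h_F$ for the Coxeter number of an irreducible flat $F$.

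A set of proper irreducible flats is \emph{nested} if any pairwise incomparable members are the irreducible components of a flat. By \cite{ARW}, the cones of $\Sigma_0$ are spanned by the sets $\{e_F\}_{F\in\cS}$ with $\cS$ nested. In other words, $Y_0$ is the minimal wonderful model.

Call a flat $\Psi$ \emph{thick} if it is proper, nonempty, and has no component of type $A_1$. For such a flat put
\[u_\Psi=\sum_{F\text{ a component of }\Psi}\frac{e_F}{h_F-2}.\]
Define $\Sigma(\Phi)$ as follows.
\begin{enumerate}
\item Its rays are spanned by the $u_\Psi$ with $\Psi$ thick, and by the $e_F$ with $F$ of type $A_1$.
\item A set of rays spans a cone if its thick flats form a chain, and their components together with its flats of type $A_1$ form a nested set.
\end{enumerate}

\begin{thm}\label{T:ADE}
The cones of $\Sigma(\Phi)$ form a simplicial subdivision of $\Sigma_0$. If $\cH$ corresponds to $\Phi$ in the table of Theorem~\ref{T:B}, then there is a finite \'etale map $U\to\cH$ that induces an isomorphism $Y_{\Sigma(\Phi)}/W\cong\overline H$.
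\end{thm}

We begin by recalling the families of curves over $V^\circ$. In types $A_r$ and $D_r$ they are, respectively,
\[y^2=\prod_{i=0}^r(x-t_i)\quad\Big(\sum t_i=0\Big),\qquad\qquad y^2=\prod_{i=1}^r(x+t_i^2),\]
with $\omega=dx/y$. We mark the points at infinity and, in type $D_r$, also the point $(0,t_1\cdots t_r)$. In type $E$, take the miniversal deformation $P=0$ of $y^3+x^4$, $y^3+x^3y$ or $y^3+x^5$. Its base is $V/W$, and its discriminant is the image of the mirrors. Put $\omega=dx/P_y$ and mark the points at infinity.

In all cases the family descends to $V^\circ/W$, and identifies the quotient of $V^\circ/W$ by the weighted $\bC^*$-action with $\cH$. In types $A$ and $D$ this is the usual normal form of a double cover of the line. For type $E$ see \cite{LM,Gia} and \cite[Thm.~1.2]{CY}. Thus $U\to\cH$ is finite \'etale, and the coarse space of $\cH$ is $U/W$.

Counting weights shows that the periods are homogeneous of degree $w=1-h/2\ne0$ on $V^\circ$. They are local coordinates there. Using \eqref{E:cone}, we also write $\nabla$ for the connection on $\Omega_{V^\circ}$ whose flat sections are the differentials of periods. It is a Dunkl connection in the sense of Couwenberg, Heckman and Looijenga \cite{CHL}. This is familiar in singularity theory; we include a proof to fix the constant.

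\begin{lem}\label{L:dunkl}
For every $\ell\in V^*$,
\[\nabla d\ell=\frac12\sum_{\beta>0}(\ell,\beta)\,\frac{d\beta\otimes d\beta}{\beta}.\]
\end{lem}

\begin{proof}
Near a general point of the mirror $\alpha=0$, the curve acquires one node, with smoothing parameter $\alpha^2$. The form $\omega$ has nonzero residue there, so the vanishing cycle is nonseparating. By the Picard--Lefschetz formula, there is a basis of periods
\[p_1,\ldots,p_{r-1},\qquad p_r=q\log\alpha+q'.\]
Here $p_1,\ldots,p_{r-1},q,q'$ are holomorphic and invariant under the reflection in $\alpha$. The function $q$ is a nonzero multiple of the vanishing period, so it is a unit and a linear combination of $p_1,\ldots,p_{r-1}$. Put $z=\alpha\exp(q'/q)$, so that $p_r=q\log z$.

The monodromy is generated by transvections, so the form
\[dp_1\wedge\cdots\wedge dp_r=q\,dp_1\wedge\cdots\wedge dp_{r-1}\wedge dz/z\]
continues to a single-valued form on $V^\circ$. It has at most simple poles on the mirrors, and has degree $rw=r-|\Phi|/2$. Its product with $\prod_{\beta>0}\beta$ is therefore a nonzero constant $r$-form. The pole along $\alpha=0$ is thus exactly simple, and $z,p_1,\ldots,p_{r-1}$ are local coordinates.

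In these coordinates $\nabla dp_i=0$, while $\nabla dp_r=0$ gives
\[\nabla dz=\frac{dz\otimes dz}{z}-\frac{dz\otimes dq+dq\otimes dz}{q}.\]
Hence the polar part of $\nabla$ is $d\alpha/\alpha$ times the projection onto $\bC\,d\alpha$ along the reflection-invariant covectors. The connection in the statement has the same polar part. The difference of the two connections is a holomorphic tensor on $V$ that is invariant under dilations. Its coefficients have degree $-1$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ADE}]
Write $\xi\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. If $\alpha=\beta+\gamma$ are roots, then $\alpha\theta_\alpha=\beta\theta_\beta+\gamma\theta_\gamma$, and so
\[\frac{\beta\theta_\beta^2+\gamma\theta_\gamma^2}{\alpha}=\theta_\alpha\theta_\beta+\theta_\alpha\theta_\gamma-\theta_\beta\theta_\gamma.\]
Apply Lemma~\ref{L:dunkl} to $\nabla\theta_\alpha=-\theta_\alpha^2+\alpha^{-1}\nabla d\alpha$. The term with $\beta=\pm\alpha$ cancels $-\theta_\alpha^2$, and we obtain
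\begin{equation}\label{E:triples}
\nabla\theta_\alpha=\frac12\sum\big(\theta_\alpha\theta_\beta+\theta_\alpha\theta_\gamma-\theta_\beta\theta_\gamma\big),
\end{equation}
summed over the subsystems $\{\pm\alpha,\pm\beta,\pm\gamma\}$ of type $A_2$ that contain $\alpha$.

Let $\cS$ be a maximal nested set with $\Phi$ adjoined, and let $y\in Y_0$ be the corresponding point. Write a vector of its cone as $v=\sum_{F\in\cS}c_Fe_F$. For a root $\beta$, let $F(\beta)$ be the smallest member of $\cS$ containing it. Two roots with the same $F(\beta)$ have an invertible ratio near $y$. So the value of $\theta_\beta$ at $y$ depends only on $F(\beta)$. These values $\theta_F$, for $F\in\cS$, form a basis of $J_{Y_0}|_y$.

Consider a term of \eqref{E:triples}, and put $F=F(\alpha)$. Incomparable members of $\cS$ are orthogonal, so $F(\alpha),F(\beta),F(\gamma)$ form a chain. The largest, say $G$, occurs at least twice, because a flat containing two of the roots contains the third. The expression in parentheses therefore has value $2\theta_F\theta_G-\theta_G^2$ at $y$; this includes the case $G=F$. Its contraction with $v$ is
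\[\Big(\sum_{K\in\cS,\ K\supseteq G}c_K\Big)\theta_F\]
modulo the $\theta_{F'}$ with $F'\supsetneq F$. The sum runs over the members of $\cS$ that contain all three roots.

In an irreducible simply laced system $K$, each root lies in exactly $h_K-2$ subsystems of type $A_2$. It follows that $\Res_v$ is triangular and that, up to a common summand, the exponents are $-d_F/2$ for $F\in\cS$, where
\begin{equation}\label{E:depth}
d_F=\sum_{K\in\cS,\ F\subseteq K\subsetneq\Phi}(h_K-2)\,c_K.
\end{equation}
By Theorem~\ref{T:A}, the fan of $\cB(U)$ is obtained by ordering the numbers $d_F$.

Let $0=b_0<\cdots<b_L$ be their distinct values, and let $\Psi_j$ be the union of the $F\in\cS$ with $d_F\ge b_j$. A member of type $A_1$ has the same value of $d_F$ as the next larger member of $\cS$. Hence $\Psi_1\supsetneq\cdots\supsetneq\Psi_L$ are thick flats. Modulo $e_\Phi$, equation \eqref{E:depth} is equivalent to
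\[v=\sum_{j=1}^L(b_j-b_{j-1})\,u_{\Psi_j}+\sum_{F\in\cS\text{ of type }A_1}c_F\,e_F.\]
For a fixed ordering, the differences $b_j-b_{j-1}$ are arbitrary positive numbers, and the remaining $c_F$ are arbitrary nonnegative numbers. So the fan is $\Sigma(\Phi)$. Finally, $\overline H$ is normal and its normalization in $U$ is $\cB(U)$, whence $\overline H=\cB(U)/W$.
\end{proof}

\begin{cor}\label{C:ring}
For each entry of the table, the odd rational cohomology of $\overline H$ vanishes and
\[\CH^*(\overline H)_\bQ\cong H^{2*}(\overline H,\bQ)\cong A^*(\Sigma(\Phi))^W.\]
The Picard number of $\overline H$ is one more than the number of $W$-orbits of thick flats. For $\cH(4)^{\odd}$, $\cH(3,1)$ and $\cH(6)^{\even}$ it is $8$, $14$ and $20$, respectively.
\end{cor}

\begin{proof}
Take invariants in Lemma~\ref{L:chow}. As $W$ is transitive on mirrors, the space of linear relations has no nonzero invariants. Hence $\dim A^1(\Sigma(\Phi))^W$ is the number of orbits of rays. The standard lists of parabolic subsystems give the following orbits of thick flats:
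\begin{align*}
E_6:\quad&A_2,\ A_3,\ A_4,\ A_5,\ D_4,\ D_5,\ 2A_2;\\
E_7:\quad&A_2,\ A_3,\ A_4,\ A_5',\ A_5'',\ A_6,\ D_4,\ D_5,\ D_6,\ E_6,\ 2A_2,\ A_3+A_2,\ A_4+A_2;\\
E_8:\quad&A_2,\ldots,A_7,\ D_4,\ldots,D_7,\ E_6,\ E_7,\ 2A_2,\ 2A_3,\\
&A_3+A_2,\ A_4+A_2,\ A_4+A_3,\ D_4+A_2,\ D_5+A_2.\qedhere
\end{align*}
\end{proof}

\begin{rem}
Proper linear submanifolds give further arrangements. Let $\varphi$ be an automorphism of $\Phi$, and let $V'=\ker(\varphi-\zeta)$ be an eigenspace that meets $V^\circ$. By Lemma~\ref{L:dunkl}, $\zeta^{-1}\varphi$ preserves $\nabla$, and it also preserves the Euler field. It therefore acts linearly in period coordinates near each fixed point. Thus $\bP(V')\cap U$ is a linear family, and Theorem~\ref{T:A} applies to it. For instance, the diagram automorphism of $E_6$ gives the arrangement $F_4$.
\end{rem}

\section{Classification of holomorphic strata}\label{S:class}

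Theorem~\ref{T:ADE} gives the implication $(3)\Rightarrow(2)$ of Theorem~\ref{T:B}, and $(2)\Rightarrow(1)$ is immediate. We now prove the remaining implication.

\begin{thm}\label{T:class}
If a component $\cH$ of a holomorphic stratum is commensurable with a hyperplane arrangement complement, then it appears in the table of Theorem~\ref{T:B}.
\end{thm}

There is a single obstruction, the stratum $\cH(0^4)=\cM_{1,4}$. We first rule out this stratum, and then find it in the boundary of every other component missing from the table.

\subsection{The obstruction}
Call a space \emph{product-free} if it receives no morphism with two-dimensional image from a product of two smooth curves. This property is invariant under commensurability, since every finite \'etale cover of a product of curves is dominated by a product of covers. The stacks $\cM_{g,n}$ are product-free, because a fixed smooth curve has only finitely many nonconstant maps to $\cM_{g,n}$ \cite{IS}.

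\begin{lem}\label{L:plane}
Let $\cA$ be an essential arrangement in a projective space of dimension at least $2$, with product-free complement.
\begin{enumerate}
\item There are no two points such that every hyperplane of $\cA$ contains one of them.
\item If a plane $\Pi$ is an intersection of hyperplanes of $\cA$, then the complement of the induced line arrangement in $\Pi$ is not commensurable with $M_{0,4}\times M_{0,4}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a general plane through two such points and delete the line joining them. The hyperplanes cut out two families of parallel lines in the resulting affine plane. Their complement is a product of curves.

For (2), let $l$ be a line of the induced arrangement. Every hyperplane of $\cA$ either contains $l$, or meets it at an intersection point with another line of that arrangement. By (1), there are at least three such points on $l$. So the induced matroid is connected, and by (W2) its model $Y_0$ is the blowup of $\Pi$ at the points of multiplicity at least three.

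Suppose the complement is commensurable with $M_{0,4}\times M_{0,4}$. It then has a finite \'etale cover $C_1\times C_2$, with $C_1,C_2$ hyperbolic curves. By Lemma~\ref{L:nef}, the normalization of $Y_0$ in this cover is $\overline C_1\times\overline C_2$. Each boundary curve of $Y_0$ pulls back to an effective sum of fibers, so it has nonnegative self-intersection. Thus no point was blown up, and the arrangement consists of $k\ge4$ lines in general position. Its logarithmic Chern numbers are $c_1^2=(k-3)^2$ and $c_2=(k-2)(k-3)/2$. They violate the equality $c_1^2=2c_2$, which holds for a product of curves and is preserved by commensurability.
\end{proof}

\begin{prop}\label{P:M14}
The stack $\cM_{1,4}$ is not commensurable with an arrangement complement.
\end{prop}

\begin{proof}
Suppose it is commensurable with $U_M$. Then $M$ is connected of rank $5$, and $U_M$ is product-free. Choose a common cover that lifts to a cover $\overline M'$ of $\overline{\cM}_{1,4}$ as in Section~\ref{S:linear}. The log canonical class of $\overline{\cM}_{1,4}$ is $\kappa_1+\lambda$, which is ample \cite{Cor}. By Lemma~\ref{L:nef}, the normalizations of $Y_0$ and $\overline M_{1,4}$ in the common cover agree. By (T1), each stratum of $\overline{\cM}_{1,4}$ is then commensurable with a stratum of $Y_0$, compatibly with their cones and faces.

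Consider the cycle of four rational curves with one marking on each. Its cone is simplicial, with one ray for each node. Each ray corresponds to a stratum commensurable with $M_{0,6}$. Two opposite nodes span a face whose stratum is commensurable with $M_{0,4}\times M_{0,4}$. Let $e_F$ and $e_G$ span the corresponding rays of $\Sigma_0$, and let $S\subset Y_0$ be the surface stratum of the cone they span.

The stratum $U_{M|F}\times U_{M/F}$ is product-free, so $F$ has rank $1$ or $4$. The same holds for $G$. Since $e_F+e_G$ lies in the Bergman fan, $F\cup G$ is a flat. It is not the whole ground set, by Lemma~\ref{L:plane}(1). After possibly exchanging $F$ and $G$, two cases remain.

\emph{Case 1: $F$ and $G$ have rank $1$.} By (W2), $S=U_{M/(F\cup G)}$. This contradicts Lemma~\ref{L:plane}(2) for $M$.

\emph{Case 2: $F\subset G$, of ranks $1$ and $4$.} By (W2), $S=U_{(M|G)/F}$. The complement $U_{M|G}$ is commensurable with $M_{0,6}$, hence product-free. This contradicts Lemma~\ref{L:plane}(2) for $M|G$.
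\end{proof}

\subsection{Degenerations}
For components of holomorphic strata, write $\cH\succeq\cH'$ if some point of $\overline{\cH}$ has a top level consisting of one smooth curve which, with its differential and all its special points, lies in $\cH'$. The global residue condition does not constrain such a top level. It can therefore be moved throughout $\cH'$ and degenerated, and so $\succeq$ is transitive. The relation is preserved by adding a marked point of order $0$ to both sides, since that point can be placed on the top level.

\begin{lem}\label{L:inherit}
If $\cH\succeq\cH(0^4)$, then $\cH$ is not commensurable with an arrangement complement.
\end{lem}

\begin{proof}
Suppose that $U$ is a common finite \'etale cover of $\cH$ and $U_M$. Theorem~\ref{T:general} applies to the normalization of $Y_0$ in $U$. By (T1), (T2) and (W2), each stratum of $\cB(U)$ is a torus bundle over a finite \'etale cover of an affine arrangement complement. Passing through the variety $X$ of Section~\ref{S:linear}, we see that every stratum of $\overline{\cH}$ is commensurable with such a bundle. In particular, it has a finite affine cover.

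Among the strata whose top level is a single smooth curve in $\cH(0^4)$, choose one of minimal dimension, say $S$. By the description of boundary strata \cite{BCGGM}, \cite[\S4]{CMZ}, it is commensurable with the product of $\cM_{1,4}$ and a space parametrizing the lower levels. The locus in $S$ with a fixed top level is closed in $\overline{\cH}$, because a limit outside $S$ would lie in a smaller stratum with the same top level. A complete subvariety of an affine variety is finite, so the lower levels have no moduli. Thus $S$ is commensurable with $\cM_{1,4}$.

Every map $\bC^*\to\cM_{1,4}$ is constant, so the torus bundle commensurable with $S$ has fibers of dimension zero. This contradicts Proposition~\ref{P:M14}.
\end{proof}

We use the classification of Kontsevich and Zorich \cite{KZ}. Apart from the hyperelliptic components, a component is determined by its signature and, when all orders are even, by its spin parity. Marked points of order $0$ do not affect the set of components. A flat torus has odd parity. The components $\cH(4)^{\hyp}$, $\cH(2,2)^{\hyp}$ and $\cH(6)^{\hyp}$ have even parity, and in genus $3$ there are no other even components. We need four standard degenerations.

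\begin{enumerate}
\item[(a)] \emph{Splitting a zero.} Attach a rational lower component of type $(m',m'',-m-2)$ at a zero of order $m=m'+m''$. The resulting component is $\succeq$ the original one. It is nonhyperelliptic if the original curve is, and it has the same parity if all orders are even. We allow $m''=0$.

\item[(b)] \emph{Joining $k\ge2$ points of order $0$.} Attach a rational lower component of type $(2k-2,-2,\ldots,-2)$ at these points. The global residue condition follows from the residue theorem. The parity, if defined, is unchanged. Indeed, each vanishing cycle has winding number $1$, so the spin quadratic form vanishes on their isotropic span $Z$. Its Arf invariant is then that of $Z^\perp/Z$, the homology of the top curve. In particular,
\begin{gather*}
\cH(4)^{\odd}\succeq\cH(0^3),\qquad \cH(6)^{\odd}\succeq\cH(0^4),\\
\cH(2,2)^{\odd}\succeq\cH(2,0,0),\qquad\cH(4,2)^{\even}\succeq\cH(4,0,0)^{\hyp}.
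\end{gather*}

\item[(c)] \emph{Adding a handle.} Let $g\ge4$. To a curve in $\cH(2g-4)^{\odd}$, attach at $q$ an elliptic lower component whose differential has divisor $(2g-2)(p-q)$. The top curve is not hyperelliptic, so neither are nearby smoothings. Parity is additive on curves of compact type, and the elliptic component contributes $h^0((g-1)(p-q))$. Taking $p-q$ of order $g-1$ or $2g-2$ gives both parities. Hence both nonhyperelliptic components of $\cH(2g-2)$ are $\succeq\cH(2g-4)^{\odd}$.

\item[(d)] \emph{Colliding four branch points.} In $y^2=\prod(x-t_i)$, let four of the $t_i$ tend to a common point at the same rate $\varepsilon$. The form $dx/y$ has size $\varepsilon^{-1}$ on the resulting elliptic component, which meets the rest of the curve in two points. Hence each hyperelliptic component of genus at least $2$ is $\succeq\cH(0,0)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:class}]
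Suppose that $\cH$ is not in the table. By Lemma~\ref{L:inherit}, it suffices to show that $\cH\succeq\cH(0^4)$. In genus $1$ we have $\cH=\cH(0^n)$ with $n\ge4$, and (a) applies. In higher genus, $\cH$ is obtained by adding $k$ marked points of order $0$ to a component $\cH_0$ whose orders are all positive.

If $\cH_0$ is hyperelliptic, then $k\ge2$, and (d) gives $\cH\succeq\cH(0^{k+2})\succeq\cH(0^4)$.

If $\cH_0$ has type $E$, then $k\ge1$. By (a), (b) and (c), we have $\cH_0\succeq\cH(4)^{\odd}\succeq\cH(0^3)$. Hence $\cH\succeq\cH(0^{k+3})\succeq\cH(0^4)$.

In all other cases, since $\cH\succeq\cH_0$, it is enough to treat $\cH_0$.
\begin{itemize}
\item In genus $3$, it is $\cH(2,2)^{\odd}$, $\cH(2,1,1)$ or $\cH(1,1,1,1)$. By (a) and (b), it is $\succeq\cH(2,0,0)$, which was treated above.
\item In genus $4$, the components $\cH(4,2)^{\even}$ and $\cH(2,2,2)^{\even}$ are $\succeq\cH(4,0,0)^{\hyp}$, which was also treated above. All the other remaining components are $\succeq\cH(6)^{\odd}\succeq\cH(0^4)$, by (a) and (b).
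\item In genus $g\ge5$, (a) shows that $\cH_0$ is $\succeq$ a nonhyperelliptic component of $\cH(2g-2)$. Repeated use of (c) gives $\cH_0\succeq\cH(6)^{\odd}\succeq\cH(0^4)$.\qedhere
\end{itemize}
\end{proof}

\end{document}
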